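\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{pro}[theo]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ev}{_{\bar 0}}
\newcommand{\od}{_{\bar 1}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\CK}{\mathcal{CK}}
\newcommand{\ii}{\mathbf i}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

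\title{Maximal subalgebras of Jordan superalgebras\\ in prime characteristic.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximal subalgebras of all the finite dimensional simple Jordan superalgebras, special or not, over an algebraically closed field of characteristic $p>3$ are determined. For the matrix superalgebras this follows from a theorem of Burnside type, which lists the Jordan subalgebras that generate a simple associative superalgebra. Several of the families that appear consist of differential operators and exist only in prime characteristic.
\end{abstract}

\section{Introduction.}

The finite dimensional simple Jordan superalgebras over an algebraically closed field are known in every characteristic other than $2$. In characteristic zero the list is due to V.~Kac \cite{Kac} and I.~Kantor \cite{Kan}. In odd characteristic, M.~Racine and E.~Zelmanov \cite{RZ} found those with semisimple even part, C.~Mart\'{\i}nez and E.~Zelmanov \cite{MZ1} the other unital ones, and E.~Zelmanov \cite{Ze} the nonunital ones. The modular list is much longer, since it includes superalgebras built on truncated polynomials, akin to the Lie algebras of Cartan type.

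The subject of this paper is the maximal subalgebras of the superalgebras in the modular list. Problems of this kind go back to E.~Dynkin \cite{Dy}. They were solved by M.~Racine \cite{Ra1,Ra2} for associative, alternative and Jordan algebras, and by A.~Elduque \cite{El} for Malcev algebras. Matrix Lie superalgebras were studied by I.~Shchepochkina \cite{Shch}, and the $\mathbb Z$-graded maximal subalgebras of modular Lie algebras and superalgebras of Cartan type in \cite{Mel,BLLM}.

The closest work is that of A.~Elduque, J.~Laliena and S.~Sacrist\'an. They settled the associative superalgebras \cite{ELS1} and the Kac superalgebra \cite{ELS2}, and in \cite{ELS} they studied the simple special Jordan superalgebras of characteristic zero. That paper leaves three questions open, all about subalgebras that generate the surrounding associative superalgebra. Its arguments use traces and the representations of $osp(1,2)$ in characteristic zero. In characteristic $p$ these arguments fail, and the answer is different.

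\medskip

\emph{Throughout, $F$ is an algebraically closed field of characteristic $p>3$, and $\ii=\sqrt{-1}$. Jordan superalgebras are finite dimensional over $F$. Subalgebras, ideals and modules are graded.}

\medskip

We begin by fixing notation. The letter $A$ stands for a finite dimensional simple associative superalgebra with $A\od\neq 0$, so that $A$ is $M_{r,s}(F)$ or $Q_n(F)$. For homogeneous elements put
\[
a\circ b=\tfrac12\bigl(ab+(-1)^{\bar a\bar b}ba\bigr),\qquad [a,b]=ab-(-1)^{\bar a\bar b}ba .
\]
Only the scalars supercommute with all of $A$. The Jordan superalgebra $(A,\circ)$ is denoted by $A^+$, the subalgebra fixed by a superinvolution $*$ by $H(A,*)$, and the associative subalgebra generated by a subset $B$ by $B'$. If $L_a$ is the Jordan multiplication by $a$, then
\begin{equation}\label{eq:inner}
[[a,b],c]=4[L_a,L_b]c .
\end{equation}

Let $O_m=F[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)$. A finite dimensional unital commutative associative algebra with no nontrivial ideal invariant under a given set of derivations is isomorphic to some $O_m$ \cite{Bl}. When the set is a single derivation $D$ of the algebra $Z$, we call $(Z,D)$ a \emph{simple pair} and write $q=\dim Z=p^m$. Examples are $(F,0)$ and the divided powers in one variable, of degree less than $p^m$, with their usual derivation. In a simple pair every nonzero $D$-invariant subspace contains a unit, so $\ker D=F$. Units of $Z$ have square roots.

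By \cite{RZ,MZ1,Ze}, every simple Jordan superalgebra with nonzero odd part is one of the following.

\begin{enumerate}
\item[1)] The Kaplansky superalgebra $K_3$, the Kac superalgebra $K_{10}$, the superalgebra $F1\oplus U$ of a nondegenerate superform, or $D_t$ with $t\ne0$. The latter has a basis of two orthogonal idempotents $e,f$ and two odd elements $u,v$ in their Peirce $\frac12$-space, with $u\cdot v=e+tf$. We also use $D_0=K_3+F1$.

\item[2)] $A^+$ with $A\ne Q_1(F)$, or $H(A,*)$ with $A\neq M_{1,1}(F)$. The latter is $osp_{n,2m}$ for an orthosymplectic superinvolution, and $\fp(n)$ for the transpose superinvolution.

\item[3)] A \emph{Kantor double} $\Gamma\oplus\Gamma x$. Here $\Gamma$ is the tensor product of some $O_m$ and a Grassmann superalgebra, $x$ is odd, $\Gamma$ is a subalgebra, and
\begin{equation}\label{eq:double}
a(bx)=(ab)x,\quad (bx)a=(-1)^{\bar a}(ba)x,\quad (ax)(bx)=(-1)^{\bar b}\{a,b\}
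\end{equation}
for a Jordan bracket $\{\,,\}$ \cite{KM}. We assume $\dim\Gamma>2$, since $\dim\Gamma=2$ gives $D_{-1}$. The double is of \emph{vector type} if $\Gamma=Z$ and $\{a,b\}=D(a)b-aD(b)$ for a simple pair $(Z,D)$.

\item[4)] The \emph{Cheng--Kac superalgebra} $JCK(Z,D)$ of a simple pair with $Z\ne F$. Its multiplication is recalled in \eqref{eq:CK}. For $Z=F$ the same rules give $\fp(2)$.

\item[5)] The nonunital superalgebra $V_{1/2}(Z,D)=Z\oplus Zx$, $Z\neq F$. It is defined like the double of vector type, except that $a(bx)=\frac12(ab)x$.
\end{enumerate}

We also need the following result from \cite{Ze}.

\begin{theo}\label{th:Z}\emph{(E.~Zelmanov)}
A Jordan superalgebra without nonzero solvable ideals is a direct sum of ideals, each of which is either simple or the unital hull of a direct sum of nonunital simple superalgebras.
\end{theo}

Our aim is to find the maximal subalgebras for all five types. In type 2) this rests on Theorem \ref{th:burnside}, which describes every unital subalgebra $J$ of $A^+$ with $J'=A$, semisimple or not. It turns out that types 3), 4) and 5) all occur as maximal subalgebras of type 2). For instance, there are maximal embeddings
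\[
JCK(Z,D)\subset M_{2q,2q}(F)^+,\quad JCK(Z,D)\subset\fp(2q),\quad V_{1/2}(Z,D)+F1\subset osp_{q,q-1}.
\]
In type 3) we treat an arbitrary simple Jordan bracket and assume no $\mathbb Z$-grading on the subalgebras. As in \cite{MZ1}, the answer is given in terms of the bracket, and we do not enumerate conjugacy classes. There may be infinitely many, even of different isomorphism types.

A maximal subalgebra $B$ of a unital simple superalgebra contains $1$, since $B$ is an ideal of $B+F1$. This will be used without comment.

Section 2 disposes of type 1) and reduces type 5) to type 3). Section 3 contains the theorem of Burnside type, which is applied to $A^+$ in Section 4 and to $H(A,*)$ in Section 5. Sections 6 and 7 deal with the Kantor doubles and the Cheng--Kac superalgebras.

\section{The easy cases.}

The Kac superalgebra has four conjugacy classes of maximal subalgebras. This is \cite[Theorem 4.1]{ELS2}, which is proved in any characteristic other than $2$ and $3$. The first two items below are \cite[Theorem 2.1]{ELS}, where the characteristic plays no role.

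\begin{theo}\label{th:easy}
\begin{enumerate}
\item[{\rm(i)}] If $J$ is $K_3$ or $D_t$ $(t\neq0)$, its maximal subalgebras are the sums of $J\ev$ and an odd line and, for $t=1$, also $F1+J\od$.
\item[{\rm(ii)}] Those of the superalgebra $F1\oplus U$ of a superform are the sums of $F1$ and a graded hyperplane of $U$.
\item[{\rm(iii)}] A subspace of $Z\oplus Zx$ is a maximal subalgebra of $V_{1/2}(Z,D)$ if and only if it is a maximal subalgebra of the double of vector type.
\end{enumerate}
\end{theo}
\begin{proof}
For (iii), the identity $e$ of $Z$ acts as a scalar on each of $Z$ and $Zx$. Hence any subalgebra $B$ of $V_{1/2}(Z,D)$ is an ideal of $B+Fe$, and the maximal ones contain $e$. Moreover, a graded subspace is closed under one of the two products if and only if it is closed under the other.
\end{proof}

\section{Subalgebras that generate $A$.}

\subsection{Examples.}

Let $(Z,D)$ be a simple pair, and identify $Z$ with its multiplication operators. A \emph{connection} is an operator $\nabla\in\End(Z)$ with $[\nabla,a]=D(a)$ for all $a\in Z$, that is, an element of $D+Z$.

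\begin{lemma}\label{le:conn}
$Z$ and any connection generate $\End(Z)$. Conversely, let a finite dimensional simple algebra be generated by a unital copy of $Z$ and an element $\nabla$ with $[\nabla,a]=D(a)$, and let $\lambda$ be an eigenvalue of $\nabla$. Then the algebra can be identified with $\End(Z)$ so that $\nabla=D+\lambda$. The eigenvalues of $D$ form an additive group.
\end{lemma}
\begin{proof}
The first assertion follows from Burnside's theorem. If $w$ is an eigenvector of $\nabla$ in the irreducible module, then $Zw$ is a submodule and the annihilator of $w$ in $Z$ is $D$-invariant. This gives the second. Eigenvectors of $D$ are units, which gives the third.
\end{proof}

In particular, a connection that is not invertible may be taken to be $D$.

Identify $a\in M_2(Z)$ with the even element $\smat a00{\operatorname{tr}(a)-a}$ of $\End(Z^2\oplus Z^2)=M_{2q,2q}(F)$. For $b\in Z$ and $w\in sl_2(Z)$ put
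\[
X_b=\mat 0b{b\circ\nabla}0,\qquad Y_w=\mat 00w0 .
\]
Then, for $a,b\in Z$ and $v,w\in sl_2(Z)$,
\begin{equation}\label{eq:CK}
\begin{gathered}
a\circ X_b=X_{ab},\quad a\circ Y_w=Y_{aw},\quad 2v\circ X_b=Y_{bD(v)},\quad 2Y_w\circ v=Y_{[w,v]},\\
4X_a\circ X_b=aD(b)-bD(a),\quad 2X_a\circ Y_w=aw,\quad Y_v\circ Y_w=0 .
\end{gathered}
\end{equation}
So $\CK(Z,\nabla)=M_2(Z)+X_Z+Y_{sl_2(Z)}$ is a Jordan superalgebra. It is $JCK(Z,D)$, essentially in the matrix form of \cite{MSZ}.

Let $Z\neq F$. Taking $a$ and $w$ diagonal, or $a$ scalar and $w=0$, and keeping the first coordinate of each $Z^2$, we get two subalgebras of $M_{q,q}(F)^+$:
\[
\cE(Z,D)=\left\{\mat ab{b\circ\nabla+c}d\right\}\supset\cJ(Z,\nabla)=\left\{\mat ab{b\circ\nabla}a\right\},
\]
with $a,b,c,d\in Z$. The first does not depend on $\nabla$. The second is the double of vector type, whose speciality is due to K.~McCrimmon \cite{McC}. The matrices
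\[
\mat\alpha b{b\nabla}d\qquad(\alpha\in F,\ b,d\in Z)
\]
form a subalgebra isomorphic to $V_{1/2}(Z,D)+F1$. Let $\cV(Z,\nabla)$ be its image in $\End\bigl((Z/\ker\nabla)\oplus Z\bigr)$.

Each of these four generates its matrix superalgebra. For the first three, the generated algebra contains $Z$, $\nabla=X_1^2$ and the block matrix unit $e_{21}$, because $[X_1,a]=D(a)e_{21}$ and $Y_ww=w^2e_{21}$. For the last, the lower corner contains $Z$ and $\nabla$, and the odd element with $b=1$ gives a surjection $Z\to Z/\ker\nabla$ and an injection in the other direction.

Finally, let $1\le m\le p-1$. On a superspace with basis $e_0,\dots,e_{2m}$, where $e_j$ has the parity of $j$, define
\begin{equation}\label{eq:Dm}
ve_j=e_{j+1},\qquad ue_{2k}=ke_{2k-1},\qquad ue_{2k+1}=(k+\gamma)e_{2k},
\end{equation}
with $\gamma=-m$ and $e_{2m+1}=0$. Then $u$, $v$ and the two parity projections span a subalgebra $\cD_m\cong D_{-(m+1)/m}$ of $M_{m+1,m}(F)^+$. It acts irreducibly, as $u$ is nilpotent with kernel $Fe_0$. These are the modular versions of the modules $V(m)$ of \cite{MZ2,ELS}.

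\medskip

\emph{For the rest of this section, $J$ is a subalgebra of $A^+$ with $1\in J$ and $J'=A$.} By \eqref{eq:inner},
\begin{equation}\label{eq:scalar}
a,b\in J,\quad [L_a,L_b]J=0\quad\Longrightarrow\quad [a,b]\in F .
\end{equation}
The hypothesis holds, in particular, if $a$ and $b$ supercommute in some other faithful specialization of $J$.

\subsection{The ideals of $J$.}

\begin{pro}\label{pr:ideals}
Either $J=F1\oplus U$ with $U\circ U\subseteq F1$, or $J$ is simple, or $J$ is the unital hull of a nonunital simple superalgebra.
\end{pro}
\begin{proof}
If $N$ is a nonzero ideal of $J$, then $JN\subseteq N+NJ$. So $NA$ is an ideal of $A$, and $NA=A$.

Suppose that $N_1\circ N_2=0$ for two nonzero ideals, possibly equal. For homogeneous $a\in N_1$ and $b\in N_2$ we get $ab=\frac12[a,b]\in F$ from \eqref{eq:scalar}. Since $N_1N_2A=A$, there are homogeneous $z\in N_1$ and $b\in N_2$ with $zb=1$. Hence $N_1=Fz$, and $z$ is odd because $z\circ b=0$. Therefore $J=F1\oplus U$ with $U=\{u\in J:u\circ z=0\}$. An element of $U\circ U$ supercommutes with $z$. So its component $u\in U$ has $[u,z]=u\circ z=0$, and $u=0$. This is the first alternative.

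Assume now that no two nonzero ideals have zero product. By Theorem \ref{th:Z} it is enough to exclude a solvable minimal ideal $N$. Put $M=N\circ N\neq0$. As in Jordan algebras, $M\circ N$ and $M\circ J$ are ideals. Thus $M\circ N=0$ and $M\circ J=N$. Put
\[
K=\{a\in N: a\circ N=0\}\supseteq M,\qquad Y=[M,J].
\]
The elements of $K$ supercommute with products of two elements of $N$, hence with $M$. Since also $K\circ M=0$, we obtain $KM=MK=0$. By \eqref{eq:inner}, $\ad Y$ consists of derivations that map $J$ into $N$ and vanish on $N$. It follows that $[Y,J]\subseteq K$.

From $MM=0$ and $N=M\circ J$ we get $MN=MY$. For $m\in M$, $n\in N$ and $j\in J$, \eqref{eq:inner} gives $[mn,j]=\frac12[[m,n],j]=\pm2(m\circ j)\circ n$. Hence
\[
M=[MN,J]=[MY,J]\subseteq YY+MK=YY .
\]
Then $Y\subseteq[YY,J]\subseteq KY$, so $MY\subseteq MKY=0$. Thus $M=[MY,J]=0$, a contradiction.
\end{proof}

\subsection{$J=F1\oplus U$ with $U\circ U\subseteq F1$.}\label{ss:forms}

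Here $U\od\ne0$. Let $T=\{c\in A:c\circ U=0\}$. A nonzero homogeneous $c\in T$ satisfies $cA=Ac$, so it is invertible. The product of two elements of $T$ is a scalar, so $\dim T\le1$. It follows that the form on $U\ev$ is nondegenerate; let $n=\dim U\ev$. For $w\in U\od$, the power $w^p$ anticommutes with $U\ev$ and commutes with $U\od$, so $w^p\in T\od$. Recall that the Weyl algebra on $2r$ generators, modulo their $p$-th powers, is $\End(O_r)=M_{p^r}(F)$.

\medskip
\noindent\textbf{a)}\quad Let $T=Fz$ with $z$ odd and $z^2=1$. The form on $U+Fz$ has radical $Fz$. Take a symplectic basis $w_1,\dots,w_{2r}$ of a complement of $Fz$ in $U\od+Fz$. After subtracting multiples of $z$, we have $w_i^p=0$. The even elements $w_iz$ commute with $U\ev$ and $z$, and generate $M_{p^r}(F)$. The Clifford algebra of $U\ev+Fz$, with $U\ev$ even and $z$ odd, is a simple superalgebra. So $A$ is the tensor product of the two:
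\[
A=Q_k(F)\ \ (n\text{ even}),\qquad A=M_{k,k}(F)\ \ (n\text{ odd}),\qquad k=2^{\lfloor n/2\rfloor}p^r .
\]
The subalgebra $J+Fz$ depends only on $n,r\ge0$, up to an isomorphism of $A$. We call it $\cC(n,2r+1)$.

\medskip
\noindent\textbf{b)}\quad Let $T\od=0$. Then $U\od$ is nondegenerate, of dimension $2r\geq2$, and generates $\End(O_r)$, graded by the parity of the degree. Let $\sigma$ be the parity operator of $O_r$. It commutes with $U\ev$ and anticommutes with $U\od$. So $U\ev\sigma$ commutes with $U\od$, and it generates a simple quotient of the Clifford algebra of $U\ev$. For odd $n$ there are two such quotients, interchanged by a reflection. Thus
\[
A=M_{k(p^r+1)/2,\;k(p^r-1)/2}(F),\qquad k=2^{\lfloor n/2\rfloor},
\]
and $J$ depends only on $n$ and $r$. We call it $\cC(n,2r)$.

\medskip
These tensor products also show that $\cC(n,s)$ exists for all $n\ge0$ and $s\ge1$.

\subsection{$J$ is $D_t$ or $V_{1/2}(Z,D)+F1$.}\label{ss:Dt}

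In both cases there are idempotents with $e+f=1$ such that $e-f$ commutes with $J\ev$ and anticommutes with $J\od$. Hence $A=\End(V)$, and $eV$, $fV$ are the homogeneous components of $V$.

\medskip
\noindent\textbf{a)}\quad Let $J\cong D_t$, $t\in F$. If $t=-1$, then $u^2$, $v^2$ and $uv+vu$ are central. So $A\ev=Fe+Ff$ and $J=A^+$.

Let $t\ne-1$. (The relations are then those of a rational Cherednik algebra of rank one; compare \cite{La}.) For $w\in J\od$ we have $(\ad w^2)^2J=0$, so $w^{2p}\in F$. The binary form $w\mapsto w^{2p}$ has a nontrivial zero. Hence we may choose the basis of $J\od$ so that $u$ is nilpotent and the scalars by which $uv-vu$ acts on $eV$ and $fV$ add up to $1$. Take a homogeneous $e_0\neq0$ in $\ker u$, and put $e_j=v^je_0$. Then \eqref{eq:Dm} holds for some $\gamma\in F$, and $e_{2p}=\mu e_0$ with $\mu\in F$.

These formulas define a module of dimension $2p$, of which $V$ is a quotient. On two copies of $F[s]/(s^p-\mu)$, odd indices first, they read
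\begin{equation}\label{eq:verma}
v=\mat01s0,\qquad u=\mat0\partial{\partial s+\gamma-1}0,\qquad \partial=\frac d{ds}.
\end{equation}
If $\dim V=2p$, then $J\subset\cE(Z,D)$ with $Z=F[\partial]$ and $\nabla=s$. Otherwise the kernel of the quotient map contains a nonzero homogeneous vector killed by $u$, but does not contain $e_0$. This vector is a multiple of $e_{2m+1}$ with $\gamma=-m$, and $\mu=0$. So $J=\cD_m$.

\medskip
\noindent\textbf{b)}\quad Let $J\cong V_{1/2}(Z,D)+F1$, with $f$ the identity of $Z$. By \eqref{eq:scalar}, $[Z,Z]\subseteq F\cap fAf=0$. Write $x=x_{12}+x_{21}$ with $x_{12}\in eAf$ and $x_{21}\in fAe$. The odd elements of $J$ are $x_b=2b\circ x=x_{12}b+bx_{21}$. After rescaling $x$, we have $x_1x_b-x_bx_1=D(b)$. This says that $\nabla=x_{21}x_{12}$ satisfies $[\nabla,b]=D(b)$. Since $Z$ and $\nabla$ generate $fAf$, Lemma \ref{le:conn} identifies $fV$ with $Z$. By irreducibility, $x_{12}$ maps onto $eV$ and $x_{21}$ is injective on $eV$. Hence $J=\cV(Z,\nabla)$.

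\subsection{$J$ is a Kantor double or $JCK(Z,D)$.}

The same observation will finish both cases. Suppose that $x,\xi\in A\od$ satisfy
\begin{equation}\label{eq:xi}
\xi^2=0,\qquad[x,\xi]=1,\qquad[\xi,a]=0,\qquad[x,a]=D(a)\xi\qquad(a\in Z)
\end{equation}
for a simple pair with $1\in Z\subseteq A\ev$. Then $e_{21}=\xi$ and $e_{12}=x-x^2\xi$ generate a system of $2\times2$ matrix units. These commute with $Z$ and with $\nabla=x^2$. Moreover $[\nabla,a]=D(a)$ and $x=\smat01\nabla0$.

\medskip
\noindent\textbf{a)}\quad Let $J=\Gamma\oplus\Gamma x$ be of type 3). By \eqref{eq:scalar}, $[\Gamma,\Gamma]\subseteq F$. If $[b,c]\neq0$, then $[a\circ b,c]=a[b,c]\pm[a,c]b\in F$ would give $\Gamma=F+Fb$. So $\Gamma$ is a supercommutative associative subalgebra of $A$. Let $\delta=\ad x$. By \eqref{eq:inner} and \eqref{eq:double}, $[\delta(\Gamma),\Gamma]=0$.

Put $\langle a,b\rangle=\delta(a)\circ\delta(b)$. We write the next formulas for even elements; in general they hold with the signs dictated by the Grassmann envelope. From $a\circ x=ax+\frac12\delta(a)$ we get
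\begin{equation}\label{eq:br}
4(a\circ x)\circ(b\circ x)=a\delta^2(b)-b\delta^2(a)+\langle a,b\rangle .
\end{equation}
Hence $D=\delta^2$ is a derivation of $\Gamma$, and $\langle\Gamma,\Gamma\rangle\subseteq\Gamma$. Also
\begin{equation}\label{eq:dbr}
\delta\langle a,b\rangle=D(a)\delta(b)-D(b)\delta(a).
\end{equation}
Both $\langle a,b\rangle$ and the right side of \eqref{eq:dbr} are derivations in $a$. Replacing $a$ by $ac$ therefore gives
\begin{equation}\label{eq:skew}
\delta(a)\langle c,b\rangle+\delta(c)\langle a,b\rangle=0 .
\end{equation}

\noindent\textbf{a.1)}\quad Suppose that $\langle\Gamma,\Gamma\rangle$ generates a proper ideal $I$ of $\Gamma$. It is $D$-invariant, so $I+I\circ x$ is an ideal of $J$ by \eqref{eq:br}, and $I=0$. For the same reason $\Gamma$ has no nontrivial $D$-invariant ideal. Thus $\Gamma=Z$ is even and $(Z,D)$ is a simple pair. Choose $t$ with $D(t)$ a unit, and put $\xi=D(t)^{-1}\delta(t)$. By \eqref{eq:dbr}, $\delta(a)=D(a)\xi$. Applying $\delta$, we get $D(a)=D^2(a)\xi^2+D(a)\delta(\xi)$. The cases $a=t$ and $a=t^2$ give $\xi^2=0$ and $\delta(\xi)=1$. So \eqref{eq:xi} holds, and $J=\cJ(Z,\nabla)$ by Lemma \ref{le:conn}.

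\medskip
\noindent\textbf{a.2)}\quad Otherwise $\langle a,b\rangle$ is a unit for some homogeneous $a,b$. They are odd, by \eqref{eq:skew} with $c=a$. By polarization there is an odd $\theta\in\Gamma$ such that the square of $\varepsilon=\delta(\theta)$ is a unit of $\Gamma$. Then \eqref{eq:skew} gives $\delta(\Gamma)\subseteq\Gamma\varepsilon$. Choose $u\in\Gamma\ev$ with $(u\varepsilon)^2=1$. Now $\delta(u\varepsilon)$ lies in $\Gamma$, so it both commutes and anticommutes with $u\varepsilon$, and is zero. Hence $u\varepsilon$ is a scalar, $\varepsilon\in\Gamma$ and $\delta(\Gamma)\subseteq\Gamma$.

A proper $\delta$-invariant ideal of $\Gamma$ generates a nilpotent ideal of $A$, so it is zero. This applies to the ideal generated by $\Gamma\od^2+\delta(\Gamma\od^2)$, whence $\Gamma\od^2=0$. So $\xi=\varepsilon^{-1}\theta$ has $\delta(\xi)=1$. For $\eta\in\Gamma\od$, the equation $\delta(\xi\eta)=0$ gives $\eta=\delta(\eta)\xi$. Thus $\Gamma=Z\oplus Z\xi$ with $Z=\Gamma\ev$, the pair $(Z,D)$ is simple, and \eqref{eq:xi} holds. Since $2x\circ\xi=e_{11}-e_{22}$, we obtain $J=\cE(Z,D)$.

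\medskip
\noindent\textbf{b)}\quad Let $J\cong JCK(Z,D)$, with $Z=F$ allowed. The universal enveloping algebras are computed in \cite{MZ2}. We give a short direct argument for what we need. Let $\sigma_1,\sigma_2,\sigma_3\in J\ev$ be the Pauli matrices, and put $x=X_1$ and $y_i=Y_{\sigma_i}$. In $A$, the $\sigma_i$ are anticommuting involutions, $\sigma_i$ anticommutes with $x$ and $y_i$, and
\[
xy_i-y_ix=\sigma_i,\qquad y_1\sigma_2+\sigma_2y_1=2\ii y_3\quad\text{(and cyclically)}.
\]
By \eqref{eq:scalar}, $[Z,y_i]=0$ and $[Z,J\ev]\subseteq F$. Since $[a,b^2]=2[a,b]b$, in fact $[Z,J\ev]=0$. Likewise $y_iy_j\in F$, and so $y_iy_j=0$, as the $y_i$ are linearly independent. Taking the commutator with $x$ gives $\sigma_iy_j+y_i\sigma_j=0$.

Put $\xi_i=y_i\sigma_i$ and $\omega=-\ii\sigma_1\sigma_2\sigma_3$, so that $\omega^2=1$. The relations above give $(\xi_1+\xi_2)\omega=2\xi_3$, and cyclically. Hence $(\xi_i-\xi_j)(\omega+2)=0$. As $p\neq3$, all the $\xi_i$ equal one element $\xi$, and $\xi\omega=\xi$. This element satisfies \eqref{eq:xi}; the last relation there comes from $[x,a]\sigma_i=2x\circ(a\sigma_i)=D(a)y_i$.

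Since $\sigma_i$ anticommutes with $x$ and $\xi$, it has the form $\smat{s_i}00{-s_i}$, where $s_i$ commutes with $Z$ and $\nabla$. By $\xi\omega=\xi$, the $s_i$ multiply as the Pauli matrices do. Now Lemma \ref{le:conn} gives $J=\CK(Z,\nabla)$.

\subsection{The remaining cases.}

The Kac superalgebra is not special \cite{MeZ}. So let $J$ be of type 2). Then $J\cong H(S,*)$, where $S$ is simple, or is the direct sum of a simple superalgebra and its opposite. We use the following theorem of C.~G\'omez-Ambrosi, as stated in \cite[Theorem 4.2]{ELS}. If the identity of $S$ is a sum of at least three orthogonal symmetric idempotents whose Peirce components satisfy $S_{ij}S_{ji}=S_{ii}$, then every specialization of $H(S,*)$ extends to $S$. So if $J$ has three orthogonal idempotents, $A$ is a quotient of $S$, and $J$ is $H(A,*)$ or $A^+$.

Otherwise $J$ is $M_{1,1}(F)^+\cong D_{-1}$, $osp_{1,2}\cong D_{-2}$, $\fp(2)$ or $Q_2(F)^+$. Only the last has not been treated. Let $z\in J$ correspond to the odd central involution of $Q_2(F)$. By \eqref{eq:scalar} it commutes with the $\sigma_i$, so $z^2\in F$. The relation $(z\sigma_1)\circ(z\sigma_2)=\ii\sigma_3$ reads $z^2\sigma_1\sigma_2=\ii\sigma_3$, and similarly for the other indices. Thus $J$ is closed under the associative product, and $J=A^+$.

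We have proved the following theorem of Burnside type.

\begin{theo}\label{th:burnside}
Let $J$ be a subalgebra of $A^+$ with $1\in J$ and $J'=A$. Up to an isomorphism of $A$, it is one of the following:
\begin{enumerate}
\item[{\rm(i)}] $A^+$ or $H(A,*)$;
\item[{\rm(ii)}] $\cC(n,s)$, or a unital subalgebra of $\cC(n,2r+1)$ complementary to $Fz$;
\item[{\rm(iii)}] $\cD_m$, with $1\le m\le p-1$;
\item[{\rm(iv)}] $\cE(Z,D)$, $\cJ(Z,\nabla)$ or $\cV(Z,\nabla)$, with $Z\ne F$;
\item[{\rm(v)}] $\CK(Z,\nabla)$, with $Z=F$ allowed;
\item[{\rm(vi)}] the subalgebra of $\cE(Z,D)\subset M_{p,p}(F)^+$ spanned by $e_{11}$, $e_{22}$ and the matrices \eqref{eq:verma}.
\end{enumerate}
\end{theo}

For Poisson brackets, the speciality of the Kantor double was decided by I.~Shestakov \cite{She}. For simple doubles we can now allow any Jordan bracket.

\begin{coro}
A simple Kantor double of type {\rm3)} is special if and only if it is of vector type or isomorphic to some $\cE(Z,D)$.
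\end{coro}
\begin{proof}
Let $J$ be special. Its universal enveloping algebra is spanned by the ordered monomials in a homogeneous basis of $J$, with each even element occurring at most once. For odd $w$, some nonzero $p$-polynomial in $\ad w^2$ vanishes on $J$, so the same polynomial in $w^2$ is central. Hence the enveloping algebra is a finite module over a finitely generated central subalgebra. It therefore has a finite dimensional simple quotient $A$, and cases a.1) and a.2) apply.
\end{proof}

\section{Maximal subalgebras of $A^+$.}

Let $A\ne Q_1(F)$. We separate the subalgebras $B$ with $B'=A$ from the others.

\subsection{$B'=A$.}

Two things must be known about the list in Theorem \ref{th:burnside}: which members are fixed by a superinvolution, and which are contained in one another. Such a superinvolution is unique, since $B'=A$.

\begin{lemma}\label{le:inv}
The subalgebras in {\rm(ii)--(vi)} that lie in some $H(A,*)$ are $\cC(n,2r)$ with $n\not\equiv3\pmod4$, the $\cD_m$, and $\cJ(Z,\nabla)$, $\cV(Z,\nabla)$, $\CK(Z,\nabla)$ with $\nabla$ not invertible.
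\end{lemma}
\begin{proof}
In case a) of \S\ref{ss:forms}, a superinvolution fixing $U$ would preserve $T$. Then $z^*=\pm z$ and $1=(z^2)^*=-z^2=-1$, which is impossible. In case b), the tensor product of $\End(O_r)$ and the whole Clifford algebra is defined by the Jordan relations of $U$ and by $w_i^p=0$. So it has a superinvolution fixing $U$. This sends $\sigma$ to $\pm\sigma$, and hence fixes it, since $\sigma$ has trace $1$ on $O_r$. For an orthonormal basis $v_1,\dots,v_n$ of $U\ev$ put
\begin{equation}\label{eq:c}
c=v_1\cdots v_n\sigma,\qquad\text{so that}\qquad c^*=(-1)^{n(n-1)/2}c .
\end{equation}
For even $n$ the tensor product is $A$. For odd $n$ the element $c$ is central, and the superinvolution descends to $A$ exactly when $c^*=c$.

For $\cD_m$, as in \cite{ELS}, take the form $(e_i,e_j)=\delta_{i+j,2m}s_i$ with $s_0=1$ and $s_{i+1}=(-1)^is_i$. By \eqref{eq:Dm} the generators are selfadjoint.

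The subalgebras $\cE(Z,D)$, those in (vi), and $\cV(Z,\nabla)$ with $\nabla$ invertible lie in $M_{q,q}(F)$ and contain $e_{11}$. A superinvolution fixing $e_{11}$ is orthosymplectic, and there is none because $q$ is odd.

If $X_1$ is symmetric, then $\nabla=X_1^2$ is skew. Its spectrum is a coset of the spectrum of $D$, and is invariant under change of sign. As $p\neq2$, it contains $0$.

Conversely, let $\nabla=D$, and let $\int$ be a nonzero linear form on $Z$ vanishing on $D(Z)$. The form $\int ab$ is nondegenerate, since its radical is a $D$-invariant ideal. Its adjoint $\sharp$ fixes $Z$ and sends $D$ to $-D$. Extend $\sharp$ to $M_2(F)\otimes\End(Z)$ by the symplectic involution of $M_2(F)$. Then
\[
\mat abcd^*=\mat{d^\sharp}{b^\sharp}{-c^\sharp}{a^\sharp}
\]
gives $\cJ(Z,D)\subset\fp(q)$ and $\CK(Z,D)\subseteq\fp(2q)$. The forms $\int ab$ on $Z$ and $\int aD(b)$ on $Z/F$ give $\cV(Z,D)\subset osp_{q,q-1}$.
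\end{proof}

\begin{lemma}\label{le:incl}
Up to isomorphisms of $A$, a subalgebra in {\rm(ii)--(vi)} is properly contained in another one of them only in the following cases, all of which occur:
\begin{enumerate}
\item[{\rm(a)}] it is a complement of $Fz$ in $\cC(n,2r+1)$;
\item[{\rm(b)}] it is $\cJ(Z,\nabla)$, or $\cV(Z,\nabla)$ with $\nabla$ invertible, or as in {\rm(vi)};
\item[{\rm(c)}] the inclusion is $\cC(2k,2r)\subset\cC(2k+1,2r)$, or $\cD_{p-1}\subset\cV(Z,D)$ with $q=p$, or $\cC(3,1)\subset\CK(F,\lambda)$ with $\lambda\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Those in (b) lie in $\cE(Z,D)$. The inclusions in (c) are obtained by adjoining the element \eqref{eq:c}, from \eqref{eq:verma} with $\gamma=1$ and $\mu=0$, and from $M_2(F)+FX_1$.

Note that $A$ determines $n$ and $r$ for $\cC(n,2r+1)$, and $\lfloor n/2\rfloor$ and $r$ for $\cC(n,2r)$. This settles $A=Q_k(F)$.

Let $A=M_{k,k}(F)$. When $\cE$ or $\CK$ occurs, it has the largest dimension among (ii)--(vi). Suppose that it contains $\cC(n,2r+1)$. Write $z=X_b+Y_w$; then $b$ is a unit. If $z\circ(X_{b'}+Y_{w'})=0$, then \eqref{eq:CK} gives $D(b'/b)=0$ and $bw'=b'w$, so $X_{b'}+Y_{w'}\in Fz$. Hence $r=0$, so $q=1$ and $n=3$.

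Let $A=M_{a,b}(F)$ with $a>b$. Only $\cC(n,2r)$, $\cD_m$ and $\cV(Z,D)$ occur, and the last two require $a-b=1$. If $\cC(n,2r)$ and $\cD_m$ both occur, then $n\le1$, $2m+1=p$ and $\cD_m=\cC(1,2)$. When $\cV(Z,D)$ occurs it has the largest dimension. It has an ideal of codimension one, so it contains no simple unital subalgebra other than $F1$. This leaves only $\cD_{p-1}\cong D_0$ inside it.
\end{proof}

None of the superalgebras in (ii)--(vi) has three orthogonal idempotents. So $H(A,*)$ is maximal if it has three. The two other simple ones, $osp_{1,2}=\cD_1$ and $\fp(2)=\CK(F,0)$, are maximal by Lemma \ref{le:incl}.

\subsection{$B'\ne A$.}

A maximal $B$ is then $C^+$ for a maximal associative subalgebra $C$. By \cite{ELS1}, $C$ is block triangular, or $Q_n(F)\subset M_{n,n}(F)$, or $M_{r,s}(F)\subset Q_{r+s}(F)$. In every case $2\dim C\ge\dim A$, and $C$ is not supercommutative, so it lies in no $H(A,*)$. A subalgebra strictly between $C^+$ and $A^+$ generates $A$, so it belongs to (ii)--(vi). All of these have dimension at most $\frac12\dim A$, except $\cC(1,1)\subset M_{1,1}(F)$, which contains $Q_1(F)$.

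Putting the two subsections together gives:

\begin{theo}\label{th:Aplus}
Let $A\neq Q_1(F)$. Up to isomorphisms of $A$, the maximal subalgebras of $A^+$ are exactly:
\begin{enumerate}
\item[{\rm(i)}] $C^+$ for a maximal subalgebra $C$ of $A$, except $Q_1(F)\subset M_{1,1}(F)$;
\item[{\rm(ii)}] $H(A,*)$, for $A\ne M_{1,1}(F)$;
\item[{\rm(iii)}] $\cC(n,2r)$ with $n\equiv3\pmod 4$, and $\cC(n,2r+1)$ with $(n,r)\ne(0,0),(3,0)$, for $A$ as in \S\ref{ss:forms};
\item[{\rm(iv)}] $\cE(Z,D)$ in $M_{q,q}(F)^+$, with $Z\ne F$;
\item[{\rm(v)}] $\CK(Z,\nabla)$ in $M_{2q,2q}(F)^+$, with $\nabla$ invertible.
\end{enumerate}
\end{theo}

\begin{remark*}
The exception in (i) and the case $Z=F$ of (v) do not depend on the characteristic. They should be taken into account when comparing with \cite[Theorems 4.4 and 4.5]{ELS}.
\end{remark*}

\section{Maximal subalgebras of $H(A,*)$.}

Now $A=\End(V)\neq M_{1,1}(F)$, and $*$ is the adjoint for a nondegenerate supersymmetric form on $V$, even or odd. Write $H(V)$ for $H(A,*)$.

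\subsection{$B'=A$.}

The candidates are given by Lemma \ref{le:inv}, and the inclusions among them by Lemma \ref{le:incl}. Observe that in $M_{q,q}(F)$ all the candidates are of the form $\cJ(Z,D)$, so they have the same dimension. Also, $\cC(2k+1,2r)$ is a candidate only for even $k$. Discarding $\cD_1$ and $\CK(F,0)$, which are the whole of $H(V)$, we get:

\begin{theo}\label{th:Hgen}
Up to isomorphisms of $(A,*)$, the maximal subalgebras $B$ of $H(A,*)$ with $B'=A$ are exactly the following, with the superinvolutions of Lemma \ref{le:inv}:
\begin{enumerate}
\item[{\rm(i)}] $\cC(n,2r)$, with $n\equiv1,2\pmod4$;
\item[{\rm(ii)}] $\cD_m$, with $2\le m\le p-2$;
\item[{\rm(iii)}] $\cJ(Z,D)\subset\fp(q)$, $\ \CK(Z,D)\subset\fp(2q)$ and $\cV(Z,D)\subset osp_{q,q-1}$, with $Z\ne F$.
\end{enumerate}
\end{theo}

\begin{remark*}
This answers the three questions of \cite{ELS} in characteristic $p$. The nonsemisimple maximal subalgebras of $A^+$ that generate $A$ form the infinite family $\cC(n,2r+1)$ of Theorem \ref{th:Aplus}. The subalgebra $\cD_m$ is maximal in $H(A,*)$ whenever it is simple and proper. Finally, $H(A,*)$ has no nonsemisimple maximal subalgebra that generates $A$. (The example in \cite[\S5.3]{ELS} leaves the line $F(0,1,1)^t$ invariant, so it belongs to the next case.)
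\end{remark*}

\subsection{$B'\ne A$.}

Call a nondegenerate superspace \emph{small} if it is a symplectic plane, or has dimension $(1|1)$ and an odd form. If $W\neq0$ is not small, then $H(W)$ generates $\End(W)$. If it is small, then $H(W)$ leaves an isotropic line invariant. Let $H_U$ be the stabilizer in $H(V)$ of a subspace $U$, so that $H_U=H_{U^\perp}$. The result has the same form as \cite[Theorem 5.2]{ELS}, and Theorem \ref{th:burnside} replaces the matrix computations used there.

\begin{theo}\label{th:Hred}
The maximal subalgebras $B$ of $H(V)$ with $B'\ne A$ are the $H_U$, $0\ne U\ne V$, where either $U$ is nondegenerate and neither $U$ nor $U^\perp$ is small, or $U$ is totally isotropic and $U^\perp/U$ is not small.
\end{theo}
\begin{proof}
A proper associative subalgebra of $A$ that acts irreducibly is some $Q_n(F)$, and this has no superinvolution. So a subalgebra of $H(V)$ either generates $A$ or has a nontrivial invariant subspace. A minimal invariant subspace $U$ is nondegenerate or totally isotropic. Thus a maximal $B$ with $B'\ne A$ is such an $H_U$.

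If $U$ or $U^\perp$ is small, with invariant line $L$, then $H_U\subsetneq H_L$. If $U$ is totally isotropic and $U^\perp/U$ is small, with invariant line $L/U$, then again $H_U\subsetneq H_L$.

In the other cases the only $H_U$-invariant subspaces are $0$, $U$, $U^\perp$ and $V$. For nondegenerate $U$ this holds because $H_U=H(U)\oplus H(U^\perp)$. For isotropic $U$ write $V=U\oplus W\oplus U^*$. Then $H_U$ contains $H(W)$, and $\End(U)$ acting on $U\oplus U^*$. It also contains the sum of each map $W\to U$ and its adjoint $U^*\to W$. This gives the claim if $W\ne0$. If $W=0$, then $\dim U\ge2$, so the selfadjoint maps $U^*\to U$ have no common kernel, and the claim follows again.

Hence any subalgebra properly containing $H_U$ generates $A$. If $\dim V\geq5$, then $H_U$ has three orthogonal idempotents, and that subalgebra is $H(V)$ by Theorem \ref{th:burnside}. If $\dim V\le4$, no proper subalgebra of $H(V)$ generates $A$, by Theorem \ref{th:Hgen}.
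\end{proof}

\section{Maximal subalgebras of the Kantor doubles.}

Let $J=\Gamma\oplus\Gamma x$ be simple of type 3), and let $\fm$ be the maximal ideal of $\Gamma$.

\subsection{A Poisson superalgebra attached to $J$.}

Jordan brackets correspond to contact brackets \cite{CaK}, and we use the familiar passage from a contact bracket to a homogeneous Poisson bracket. For the moment, denote the Jordan bracket by $\{a,b\}_J$, and put $a'=\{a,1\}_J$. Let $\cP=\Gamma[\tau,\tau^{-1}]$, with $\tau$ even and $\cP_k=\Gamma\tau^k$. Define
\[
\{a,\tau\}=a'\tau^{-1},\qquad \{a,b\}=(\{a,b\}_J-a'b+ab')\tau^{-2}\qquad(a,b\in\Gamma).
\]
The identities of Jordan brackets \cite{KM} say that this extends to a biderivation and that the Jacobi identity holds on $\cP_1$. So $\cP$ is a Poisson superalgebra, with $\{\cP_k,\cP_l\}\subseteq\cP_{k+l-2}$ and $\{a\tau,b\tau\}=\{a,b\}_J$. We may therefore write
\[
J=K(\cP)=\cP_0\oplus\cP_1x,
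\]
with the product \eqref{eq:double}. From now on $\tau$ may be any unit of degree $1$.

Elements and subspaces of $\cP$ are taken homogeneous for both gradings. Thus each element is a unit or nilpotent. A subspace is \emph{$S$-stable} if it is invariant under $\ad s=\{s,\cdot\}$ for all $s\in S$. As $J$ is simple, $\cP$ has no nontrivial $\cP$-stable ideal. A Poisson subalgebra $\cQ$ is \emph{admissible} if it contains a unit of degree $1$ and its inverse. Then $K(\cQ)=\cQ_0\oplus\cQ_1x$ is a subalgebra of $J$.

\begin{lemma}\label{le:split}
There are odd $\zeta_1,\dots,\zeta_n\in\cP_1$ with $\{\zeta_i,\zeta_j\}=-\delta_{ij}$ such that $\cP=\cR\otimes\Lambda(\zeta_1,\dots,\zeta_n)$, where the centralizer $\cR$ of the $\zeta_i$ is purely even. The same holds for any admissible $\cQ$ without nontrivial $\cQ$-stable ideals.
\end{lemma}
\begin{proof}
The odd elements and their brackets generate a stable ideal. So if $\cP\od\ne0$, there is an odd $\theta\in\cP_1$ with $u=-\{\theta,\theta\}$ a unit. Since $\{\theta,u\}=0$, the element $\zeta_1=u^{-1/2}\theta$ has $\{\zeta_1,\zeta_1\}=-1$. The derivation $-\ad\zeta_1$ has square zero and sends $\zeta_1$ to $1$. Hence $\cP=\ker(\ad\zeta_1)\otimes\Lambda(\zeta_1)$, and we continue with the first factor.
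\end{proof}

Put $O=\cR_0$. It has no nontrivial $\cR_2$-stable ideal, so $O\cong O_m$. The Poisson algebra $\cR\cong\cP\ev/\cP\od^2$ does not depend on the choices. If $\{O,O\}=0$ and $\tau\in\cR_1$, then $D(a)=\tau\{a,\tau\}$ makes $(O,D)$ a simple pair, and
\begin{equation}\label{eq:rankone}
\{a\tau^k,b\tau^l\}=\bigl(lD(a)b-kaD(b)\bigr)\tau^{k+l-2}\qquad(a,b\in O).
\end{equation}

For odd $\gamma\in\cP_{-1}$, the map $a+bx\mapsto(a+b\gamma)+bx$ is an automorphism of $J$, by \eqref{eq:double}. We call it a \emph{shift}.

Let $B$ be a subalgebra containing $1$, and let $B^\sharp\subseteq\cP_1$ be the space of coefficients of $x$ in its elements. If $B^\sharp$ contains no unit, then $B$ lies in the subalgebra $\Gamma\oplus\fm\cP_1x$, of codimension one. Otherwise, after a shift, $\tau x\in B$ for a unit $\tau$. For $a+mx\in B$, multiplication by $\tau x$ shows that $a\tau\in B^\sharp$. The component in $\Gamma$ of $(a+mx)(a'+m'x)$ is $aa'\pm\{m,m'\}$. So the associative algebra $\cQ(B)$ generated by $B^\sharp$ and $\tau^{-1}$ is admissible, and
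\begin{equation}\label{eq:hull}
B\subseteq K(\cQ(B)).
\end{equation}
Call a subspace $M\subseteq\cP_1$ \emph{dense} if it contains a unit $\tau$ and, together with $\tau^{-1}$, generates $\cP$ as an associative algebra. Call $B$ dense if $B^\sharp$ is.

\subsection{$B$ is dense.}

\begin{lemma}\label{le:stable}
Let $M$ be dense in $\cP$ (or in $\cR$). Then every nonzero $MM$-stable subspace of $\cP$ (or of $\cR$) contains a unit. An element $a$ of degree $0$ with $\{MM,a\}=0$ is a scalar.
\end{lemma}
\begin{proof}
The ideal generated by the subspace is invariant under $\ad\tau^2=2\tau\ad\tau$ and $\ad(\tau m)=\tau\ad m+m\ad\tau$. So it is $M$-stable, and hence stable under the whole algebra. For the second assertion, subtract a scalar to make $a$ nilpotent, and consider $Fa$.
\end{proof}

Let $B\ne J$ be a dense subalgebra containing $1$. We first show that
\begin{equation}\label{eq:cap}
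B\cap\Gamma=F .
\end{equation}
Put $S=B\cap\Gamma$. For $a\in S$ and elements $u=b+mx$, $u'=b'+m'x$ of $B$, we have $u(au')-(-1)^{\bar a\bar u}a(uu')=\pm\{m,a\}m'$. So $\{m,a\}m'\in S$. Therefore $\{B^\sharp B^\sharp,S\}$ is contained in $S$ and is $B^\sharp B^\sharp$-stable. If $S\ne F$, Lemma \ref{le:stable} shows that some $\{m,a\}m'$ is a unit. Dividing by it gives $m''/m'\in S$ for all $m''\in B^\sharp$. Then $S=\Gamma$ and $B=J$. This proves \eqref{eq:cap}.

Say that $B$ is \emph{split} if it is the sum of its intersections with $\Gamma$ and $\cP_1x$. By \eqref{eq:cap}, this means that $B=F1+B^\sharp x$ with $\{B^\sharp,B^\sharp\}\subseteq F$. In that case $B^\sharp\to\cP_1/\fm^2\cP_1$ is onto, by density. An element of its kernel is central and nilpotent, so it is zero. Hence all proper split dense subalgebras have the same dimension.

Next we arrange that $v_i=\zeta_ix\in B$ for all $i$. The quotient of $J\ev$ by its radical is $F1+\sum F\zeta_ix$, and $B\ev$ maps onto it by density. By the Wedderburn principal theorem for Jordan algebras \cite{Ja}, there are $v_i=a_i+\zeta_i'x\in B\ev$ lifting the $\zeta_ix$, with $v_iv_j=\delta_{ij}$. The $\zeta'_i$ are again Grassmann generators of $\cP$ over $\cR$, and $a_i\zeta'_j+a_j\zeta_i'=0$ for all $i,j$. These equations imply that $a_i=\zeta_i'\gamma$ for a single $\gamma$. Indeed, $a_1\zeta_1'=0$ allows us to reduce to $a_1=0$. Then every $a_j$ is divisible by $\zeta'_1$, and induction applies to the quotients. So a shift removes the $a_i$, and we use the $\zeta_i'$ in Lemma \ref{le:split}.

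For $I\subseteq\{1,\dots,n\}$ let $\zeta_I$ be the corresponding monomial, and let $\zeta=\zeta_1\cdots\zeta_n$. The operators $L_{v_i}^2$ are commuting projections, with joint eigenspaces
\[
J_I=\cR_{-|I|}\zeta_I\oplus\cR_{1-|I^c|}\zeta_{I^c}x .
\]
So $B$ is the sum of the spaces $B_I=B\cap J_I$. If $n$ is even, the two summands of $J_I$ have opposite parities, and $B$ is split.

Let $n$ be odd. By \eqref{eq:cap}, $B_{\{1,\dots,n\}}$ consists of elements
\[
y_m=\varphi(m)\zeta+mx\qquad(m\in M),
\]
where $M$ is dense in $\cR$ and $\varphi$ is linear. We have
\begin{equation}\label{eq:yy}
y_my_{m'}=\{m,m'\}+\omega(m,m')\zeta x,\qquad\omega(m,m')=\varphi(m)m'-m\varphi(m').
\end{equation}
The shift by $c\zeta$, $c\in\cR_{-n}$, fixes the $v_i$ and adds $cm$ to $\varphi(m)$. So we may assume that $\varphi(\tau)=0$ for a unit $\tau\in M$. Then $\omega=0$ implies $\varphi=0$.

\medskip
\noindent\textbf{a)}\quad Let $n=1$, so that $O\neq F$. With $e_\pm=\frac12(1\pm\zeta x)$ we have $B\ev=S_+e_++S_-e_-$, where $S_\pm$ are subalgebras of $O$ with $S_+\cap S_-=F$. Computing $(ae_\pm)y_m$ and $y_my_{m'}$, we find that $S_\pm M\subseteq M$ and
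\begin{equation}\label{eq:n1}
\begin{gathered}
\varphi(am)=a\varphi(m)\pm\{a,m\}\quad(a\in S_\pm),\\
\mu_\pm(m,m'):=\{m,m'\}\pm\omega(m,m')\in S_\pm .
\end{gathered}
\end{equation}
Conversely, these conditions make $B$ a subalgebra. For $a\in S_+$ they give
\[
\mu_\pm(am,m')=a\mu_\pm(m,m')+m\{a,m'\}\pm m'\{a,m\}.
\]
The upper sign shows that $S_+$ is $MM$-stable. So is $M$, since $\{M,M\}\subseteq S_++S_-$.

Put $d=m\{a,m'\}-m'\{a,m\}$. The lower sign, applied to $a^k$, shows that $c_k=a^k\mu_-(m,m')+ka^{k-1}d\in S_-$. Now
\[
c_1^2-c_0c_2=d^2,\qquad c_2^2-c_1c_3=a^2d^2 .
\]
If $d$ were a unit, then $a^2\in S_-$, and likewise $(a+1)^2\in S_-$. This would force $a\in F$ and $d=0$. So the elements $d$ span an $MM$-stable space without units, and they all vanish. Thus $\{S_+,O\}=0$ and $2m\{a,m'\}=\{a,mm'\}\in S_+$.

\medskip
\noindent\textbf{a.1)}\quad If $S_+\ne F$, some $m\{a,m'\}$ is a unit, and $S_+=O$ follows as in the proof of \eqref{eq:cap}. Then $\{O,O\}=0$, $S_-=F$, and
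\begin{equation}\label{eq:V}
B=Oe_++Fe_-+\bigl\{D(a)\tau^{-1}\zeta+a\tau x:a\in O\bigr\}.
\end{equation}
By \eqref{eq:rankone}, this space satisfies \eqref{eq:n1} with $\mu_-=0$. It is isomorphic to $V_{1/2}(O,D)+F1$. The case $S_-\neq F$ is conjugate to this one under $\zeta\mapsto-\zeta$.

\medskip
\noindent\textbf{a.2)}\quad If $S_+=S_-=F$, then $\{M,M\}$ and $\omega(M,M)$ lie in $F$. If $\omega=0$, then $B$ is split. Otherwise $\dim M=2$, because the cyclic sum of $\omega(m,m')m''$ vanishes. Then $M=F\tau+Fs\tau$, $O=F[s]$ has dimension $p$, and we may assume that $D(s)=1$. So $B$ is
\begin{equation}\label{eq:Bl}
B_\lambda=Fe_++Fe_-+F\tau x+F(\lambda\tau^{-1}\zeta+s\tau x)
\end{equation}
for some $\lambda\in F$. For $\lambda=\pm1$ it lies in a conjugate of \eqref{eq:V}. For the other values it is the simple superalgebra $D_{(1-\lambda)/(1+\lambda)}$, and it does not. Note that if $\{O,O\}=0$, then the split case is $B_0$, since $\{M,\tau\}\subseteq F$ forces $\dim M=2$.

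\medskip
\noindent\textbf{b)}\quad Let $n\ge3$. Let $M_I$ be the space of coefficients of $\zeta_Ix$ in $B$. Multiplication by $v_i$, $i\notin I$, shows that the coefficients of $\zeta_I$ form the space $M_{I\cup\{i\}}$. Hence $M_I=M_k$ depends only on $k=|I|$. For $0<|I|<n$,
\begin{equation}\label{eq:uy}
(a\zeta_I+b\zeta_{I^c}x)\,y_m=\{b,m\}\zeta_{I^c}+am\zeta_Ix .
\end{equation}
So $MM_{k+1}\subseteq M_k$ and $\{M,M_k\}\subseteq M_{k+1}$ for $0<k<n$. If $M_2=0$, then $M_k=0$ for $k\ge2$ and $M_1=F$. By \eqref{eq:yy}, $\omega=0$, and $B$ is split.

Suppose that $M_2\ne0$. It is $MM$-stable, so it contains a unit. Put $\zeta_i^*=\partial\zeta/\partial\zeta_i$. For elements $u_i=a_i\zeta_i+b_i\zeta_i^*x$ of $B_{\{i\}}$, the product
\[
u_1u_2=a_1a_2\zeta_1\zeta_2+b_1b_2\{\zeta_1^*,\zeta_2^*\}
\]
vanishes by \eqref{eq:cap}. The $a_i$ can be chosen to be units, and $\{\zeta_1^*,\zeta_2^*\}=0$ for $n>3$. So $n=3$, and $a_ia_j+b_ib_j=0$ for $i\ne j$. Hence $b_i=\kappa a_i$ for all such elements, with a fixed $\kappa=\pm\ii$.

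Let $a+d\zeta x\in B_\emptyset$. Its product with $v_1$ is $d\zeta_1^*+a\zeta_1x$, so \eqref{eq:uy} gives $dm=\kappa\{a,m\}$ for all $m\in M$. Therefore $\{M_1,O\}=0$. But $M_1$, the projection of $B_\emptyset$ to $O$, is a subalgebra containing $MM_2$. So $M_1=O$ and $\{O,O\}=0$. Multiplying $v_i$, $\tau x$ and $u_i$ by $B_\emptyset$, we conclude that $B$ is spanned by the elements
\begin{equation}\label{eq:CKin}
\begin{aligned}
\hat a&=a+\kappa D(a)\tau^{-2}\zeta x,&\quad \hat av_i&=\kappa D(a)\tau^{-2}\zeta_i^*+a\zeta_ix,\\
x_a&=\kappa D^2(a)\tau^{-3}\zeta+a\tau x,&\quad z_{i,a}&=a\tau^{-1}(\zeta_i+\kappa\zeta_i^*x),
\end{aligned}
\end{equation}
with $a\in O$. Conversely, if $n=3$ and $\{O,O\}=0$, these elements span a subalgebra. Indeed, by \eqref{eq:rankone}, multiplication by $\hat b$ replaces $a$ by $ab$ in each of them, and
\begin{gather*}
(\hat av_i)(\hat bv_j)=\delta_{ij}\widehat{ab},\qquad(\hat av_i)x_b=z_{i,D(a)b},\qquad(\hat av_i)z_{j,b}=\kappa\textstyle\sum_k\epsilon_{ijk}z_{k,ab},\\
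x_ax_b=\bigl(D(a)b-aD(b)\bigr)^{\wedge},\qquad z_{i,a}x_b=\widehat{ab}\,v_i,\qquad z_{i,a}z_{j,b}=0 .
\end{gather*}
Up to scaling this is \eqref{eq:CK}, so $B\cong JCK(O,D)$. This embedding is the modular form of the one in \cite{ChK,KMZ}. The two values of $\kappa$ are interchanged by $\zeta_i\mapsto-\zeta_i$. In this situation a split $B$ is contained in \eqref{eq:CKin}, because $a\tau\in M$ implies $D(a)\in F$.

\subsection{$B$ is not dense.}

In view of \eqref{eq:hull}, we need the maximal admissible subalgebras of $\cP$. We use the following standard fact.

\begin{lemma}\label{le:free}
Let $S$ be a finite dimensional local supercommutative superalgebra with no nontrivial ideal invariant under a set $\Delta$ of derivations. Every finitely generated $S$-module on which $\Delta$ acts, subject to the Leibniz rule, is free. Consequently its $\Delta$-invariant submodules are direct summands.
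\end{lemma}
\begin{proof}
Lift the operators to a minimal free cover. Its kernel is invariant, so the coordinates of the elements of the kernel generate a proper invariant ideal.
\end{proof}

For admissible $\cQ$, let $I(\cQ)$ be the largest proper $\cQ$-stable ideal of $\cP$. A nonzero ideal of this form will be called an \emph{orbit ideal}; it defines the orbit of $\cQ$ through the origin. Its normalizer $N(I)=\{f:\{f,I\}\subseteq I\}$ is a proper admissible subalgebra, and $I=I(N(I))$. The \emph{rank} of $I$ is the graded dimension of the quotient $W$ of $I_1$ by the radical of the form $(f,g)\mapsto\{f,g\}\bmod\fm$.

\begin{pro}\label{pr:adm}
The maximal admissible subalgebras of $\cP$ are:
\begin{enumerate}
\item[{\rm(a)}] the normalizers $N(I)$ of the orbit ideals that are principal, or whose rank is neither $(0|1)$ nor $(0|2)$;
\item[{\rm(b)}] the admissible $\cQ$ with $I(\cQ)=0$ and $\dim\cP_0=p\dim\cQ_0$.
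\end{enumerate}
\end{pro}
\begin{proof}
\textbf{(a)}\quad A maximal $\cQ$ with $I=I(\cQ)\ne0$ equals $N(I)$. So let $\cQ=N(I)$ for an orbit ideal $I$. Then $C=I\cap\cQ$ is a $\cQ$-stable ideal of $\cP$ containing $I^2$. By Lemma \ref{le:free} with $\Delta=\ad\cQ_2$, the module $(I/C)_1$ is free over $\cP_0/I_0$. The bracket maps it injectively, hence bijectively, to its dual. So its reduction modulo $\fm$ is $W$.

Suppose that $\cQ\subsetneq\cQ'\subsetneq\cP$, and let $I'=I(\cQ')\subsetneq I$. The ideal $\{c:c\cP\subseteq\cQ'\}$ is proper and $\cQ'$-stable, so $I^2\subseteq C\subseteq I'$. The ideal $I+\cP\{\cQ',I\}$ is $\cQ$-stable and larger than $I$. Hence $\{g,\theta\}$ is a unit for some $g\in\cQ'$ and $\theta\in I_1$, and $\theta\notin I'$. From $\{g,\theta f\}\in I'$ for $f\in I$, we get $I=I'+\cP\theta$. The case $f=\theta$ shows that $\theta$ is odd. By Nakayama's lemma, the image $W'$ of $I'_1$ has codimension $(0|1)$ in $W$. For $f,h\in I'_1$ we have $\theta f\in\cQ$, so $\{\theta f,h\}\in I'$ and $\theta\{f,h\}\in I'$. Thus $W'$ is totally isotropic, and the rank is $(0|1)$ or $(0|2)$.

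Conversely, let the rank be one of these. As in Lemma \ref{le:split}, lift a basis of $W$ to elements $\theta_i\in I_1$ with $\{\theta_i,\theta_j\}=-\delta_{ij}$. Put $\theta=\theta_1$ in the first case and $\theta=\theta_1+\ii\theta_2$ in the second. The ideal $I'=\{f\in I:\{\theta,f\}\in I\}$ is $C$ or $C+\cP\theta$ respectively. It is $\cQ$-stable, since $\{\theta,\{\theta,\cQ\}\}=0$. Also $\theta\in N(I')\setminus\cQ$, because $(\ad\theta)^2=0$. So $\cQ$ is not maximal unless $I'=0$, which forces $I=\cP\theta$.

Finally, if $I$ is principal and has one of these ranks, then $I=\cP\theta_1$. Here $\cQ$ is the centralizer of $\theta_1$, and $\cP=\cQ\oplus\cQ\theta_1$. An intermediate subalgebra is $\cQ+K\theta_1$ for a $\cQ$-stable ideal $K$ of $\cQ$. So $\cQ$ is maximal.

\medskip
\noindent\textbf{(b)}\quad Let $I(\cQ)=0$. Then $\cQ$ has no nontrivial $\cQ$-stable ideal. Split off from both $\cQ$ and $\cP$ the Grassmann factor of $\cQ$ given by Lemma \ref{le:split}. The odd elements of the remaining factor of $\cP$ generate a $\cQ$-stable ideal, so they vanish. Thus we may assume that $\cP$ is even. The degree $0$ part of any intermediate subalgebra is some $O_k$, so index $p$ implies maximality.

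Conversely, let $\cQ$ be maximal. Let $\fL$ be the Lie algebra of the derivations of $\cP$ of degree $0$ of the form $\sum f_i\ad g_i$, with $f_i,g_i\in\cQ$. It suffices to find $y\in\cP_0\setminus\cQ_0$ with
\begin{equation}\label{eq:y}
\fL y\subseteq\cQ_0+\cQ_0y .
\end{equation}
For then $\cQ[y]$ is admissible, hence equal to $\cP$, and $y^p\in F$.

Let $\fa$ be the ideal of the elements of $\fL$ that vanish on $\cQ$. We claim that it is abelian. For $\alpha=\sum f_i\ad g_i$ and $\beta=\sum h_j\ad k_j$ in $\fa$, we have $[\alpha,\beta]=\sum f_ih_j\ad\{g_i,k_j\}$. On the other hand, $\sum f_ih_j\{g_i,k_j\}=\sum h_j\alpha(k_j)=0$. Applying $\ad$ to this gives
\[
0=[\alpha,\beta]+\sum\alpha(k_j)\ad h_j-\sum\beta(g_i)\ad f_i=[\alpha,\beta].
\]

Next, $T=\fL/\fa$ is spanned over $\cQ_0$ by commuting derivations of $\cQ$. To see this, choose units $g_1,\dots,g_r\in\cQ_1$ and $d_1,\dots,d_r\in T$ with $d_i(g_j)=\delta_{ij}g_j$, and with $r$ maximal. Let $T'\subseteq T$ be the annihilator of the $g_j$. Then $T=\sum\cQ_0d_i+T'$, and $T'$ contains $[d_i,d_j]$ and $[d_i,T']$. By the maximality of $r$, $T'(\cQ)$ contains no unit. It generates a stable ideal, so $T'=0$.

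If the space of $\fa$-invariants of $\cP_0/\cQ_0$ is nonzero, a common eigenvector of the $d_i$ in it gives \eqref{eq:y}. Otherwise $\cQ_0$ is the whole generalized zero weight space of $\fa$ in $\cP_0$. Let $E$ be another generalized weight space. It is $\fL$-invariant, since $\alpha^p$ commutes with $\fL$ for $\alpha\in\fa$. So it contains a unit $y$. Then $y^{-1}E\subseteq\cQ_0$, and \eqref{eq:y} holds again.
\end{proof}

It remains to check that $K(\cQ)$ is maximal when $\cQ$ is maximal admissible. By \eqref{eq:hull}, any larger subalgebra is dense. By \eqref{eq:cap} it is $J$, unless $\cQ_0=F$. In that case the admissible subalgebra $\cP\ev$ properly contains $\cQ$, since $\dim\Gamma>2$. So $n=0$, and the proper dense subalgebras are split.

This completes the proof of the following theorem.

\begin{theo}\label{th:Kantor}
Let $J=K(\cP)$ be a simple Kantor double with $\dim\Gamma>2$, and let $n$ and $O$ be as above. Up to automorphisms of $J$, and for all choices of the $\zeta_i$ and $\tau$, its maximal subalgebras are exactly:
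\begin{enumerate}
\item[{\rm(i)}] $\Gamma\oplus\fm\cP_1x$;
\item[{\rm(ii)}] $K(\cQ)$, with $\cQ$ as in Proposition \ref{pr:adm}, except when $\cQ_0=F$ and $K(\cQ)$ lies in a subalgebra of the next item;
\item[{\rm(iii)}] $F1+Mx$, with $M$ dense and $\{M,M\}\subseteq F$, except when $n=3$ and $\{O,O\}=0$;
\item[{\rm(iv)}] if $n=1$ and $\{O,O\}=0$, the copy \eqref{eq:V} of $V_{1/2}(O,D)+F1$;
\item[{\rm(v)}] if $n=1$ and $\dim O=p$, the copies \eqref{eq:Bl} of $D_t$, with $\lambda\ne0,\pm1$;
\item[{\rm(vi)}] if $n=3$ and $\{O,O\}=0$, the copy \eqref{eq:CKin} of $JCK(O,D)$.
\end{enumerate}
\end{theo}

In (v), the normalization $D(s)=1$ can always be reached by changing $\tau$. So this superalgebra of dimension $4p$ has a maximal subalgebra isomorphic to $D_t$ for every $t\neq0,-1$.

\section{Maximal subalgebras of $JCK(Z,D)$.}

Let $J=\CK(Z,\nabla)$ with $Z\ne F$, and let $\fm$ be the maximal ideal of $Z$. Conjugation by $\smat g00g$, with $g\in SL_2(Z)$, is an automorphism of $J$. For a unit $u\in Z$, conjugation by $\smat{u^{-1}}00u$ identifies $J$ with the superalgebra of the pair $(Z,u^4D)$ and turns $X_{u^2}$ into $X_1$. We call this \emph{rescaling}.

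\begin{theo}\label{th:CK}
Up to automorphisms and rescaling, the maximal subalgebras of $J=JCK(Z,D)$ are exactly:
\begin{enumerate}
\item[{\rm(i)}] $M_2(Z)+X_\fm+Y_{sl_2(Z)}$;
\item[{\rm(ii)}] the span of $X_Z$ and of the elements $a$ and $Y_w$ with $a$ and $w$ upper triangular;
\item[{\rm(iii)}] $JCK(Z_1,D)$, for a $D$-invariant unital subalgebra $Z_1$ of dimension $q/p$;
\item[{\rm(iv)}] $M_2(F)+FX_1+FX_t$, if $Z=F[t]$ and $D(t)=1$.
\end{enumerate}
\end{theo}
\begin{proof}
All four are subalgebras, by \eqref{eq:CK}. Let $B$ be a proper subalgebra containing $1$ and not contained in (i). The image of $B\ev$ in $M_2(F)$ is $F1+U$, with $U\subseteq sl_2(F)$.

\medskip
\noindent\textbf{a)}\quad Suppose that $U$ contains a nondegenerate plane. By the Wedderburn principal theorem, $B\ev$ contains two anticommuting involutions. Conjugating by $SL_2(Z)$, we may take them to be $\sigma_1$ and $\sigma_2$. Decompose $B$ under the projections $L_{\sigma_1}^2$ and $L_{\sigma_2}^2$, and multiply the components by $\sigma_1$ and $\sigma_2$. This gives
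\[
B=Z_1+Z_1\sigma_1+Z_1\sigma_2+Z_3\sigma_3+X_M+\textstyle\sum_iY_{N\sigma_i}
\]
for a subalgebra $Z_1$ and subspaces $Z_3,M,N$ of $Z$. After rescaling, $1\in M$. By \eqref{eq:CK},
\begin{gather*}
Z_1M\subseteq M,\qquad(Z_1+Z_3)N\subseteq N,\qquad MN\subseteq Z_1\cap Z_3,\\
D(Z_1+Z_3)\subseteq N,\qquad D(M)\subseteq Z_1 .
\end{gather*}
So $N$ is $D$-invariant. If $N\ne0$, it is an ideal of $Z_1$ containing a unit. Then $N=Z_1=Z_3=M$, and $B=JCK(Z_1,D)$. If $N=0$, then $Z_1+Z_3=F$, and either $M=F$ or $M=F+Ft$ with $D(t)=1$. Thus $B$ lies in $JCK(F,0)$ or in $JCK(F[t],D)$; if $F[t]=Z$, it lies in (iv).

Now let $Z_1$ be a maximal $D$-invariant unital subalgebra of $Z$. If $y$ represents an eigenvector of $D$ in $Z/Z_1$, then $Z=Z_1[y]$ and $y^p\in F$. Every $D$-invariant unital subalgebra gives a simple pair, so its dimension is a power of $p$. Hence the maximal ones are those of dimension $q/p$. A subalgebra containing (iii) or (iv) has the form just found, so (iii) and (iv) are maximal.

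\medskip
\noindent\textbf{b)}\quad Otherwise $U$ is zero, a line or a degenerate plane. After rescaling, $B$ contains an element $z=X_1+Y_w$. The derivation $\ad z^2$ preserves $B$, and acts on $M_2(Z)$ as $\ad\nabla'$, where $\nabla'=\nabla+w$. Let $S$ be the $Z$-span of the traceless parts of the elements of $B\ev$. By Lemma \ref{le:free} it is a direct summand of $sl_2(Z)$, with reduction $U$.

We claim that $S$ and $\nabla'$ leave invariant a direct summand of $Z^2$ of rank one. If $S=0$, an eigenvector of $\nabla'$ generates one. Otherwise $S$ or its orthogonal complement has rank one, and is generated by an eigenvector $s$ of $\ad\nabla'$. Then $s^2\in Z$ spans a $D$-invariant subspace, so it is zero or a unit. If it is zero, take $\ker s$. If it is a unit, then $S=Zs$. Normalize $s$ so that $s^2=1$; then $[\nabla',s]=0$, and we take $\ker(s-1)$.

So we may assume that $w$ and $B\ev$ are upper triangular. For $z'=X_b+Y_{w'}\in B$, the traceless part of $2z\circ z'$ is $w'-bw$. Hence $w'$ is upper triangular, and $B$ lies in (ii). The subalgebra (ii) contains $X_1$ and has dimension $6q$, larger than that of any proper subalgebra in a). So it is maximal. So is (i), which has codimension one.
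\end{proof}

Theorems \ref{th:easy}, \ref{th:Aplus}, \ref{th:Hgen}, \ref{th:Hred}, \ref{th:Kantor} and \ref{th:CK}, together with \cite{ELS2}, cover all the simple Jordan superalgebras with nonzero odd part in characteristic $p>3$.

\medskip
\noindent\textbf{Question:} What are the maximal subalgebras in characteristic $3$? There are further simple superalgebras in that case, and the argument given for $\fp(2)$ in Section 3 breaks down.

\end{document}
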